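\documentclass[12pt]{amsart}

\usepackage{a4wide}
\usepackage{amssymb,amsmath}

\newtheorem{them}{Theorem}[section]
\newtheorem{lem}[them]{Lemma}
\newtheorem{pro}[them]{Proposition}
\newtheorem{coro}[them]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[them]{Example}
\newtheorem{definition}[them]{Definition}

\newcommand{\ig}{\operatorname{IG}}
\newcommand{\ar}{\mathrel{\mathcal{R}}}
\newcommand{\el}{\mathrel{\mathcal{L}}}
\newcommand{\eh}{\mathrel{\mathcal{H}}}
\newcommand{\dee}{\mathrel{\mathcal{D}}}
\newcommand{\ars}{\mathrel{\mathcal{R}^*}}
\newcommand{\els}{\mathrel{\mathcal{L}^*}}
\newcommand{\art}{\mathrel{\widetilde{\mathcal{R}}}}
\newcommand{\elt}{\mathrel{\widetilde{\mathcal{L}}}}
\newcommand{\ol}{\overline}

\begin{document}
\title[Abundance of free idempotent generated semigroups]{Abundance and weak abundance of free idempotent generated semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
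\keywords{biordered set, band, (weakly) abundant semigroup, congruence condition, undecidability}
\subjclass[2020]{Primary 20M05; 20M10, 20F10}

\begin{abstract}
Gould and Yang proved that the free idempotent generated semigroup $\ig(E)$ is weakly abundant with the congruence condition when the biordered set $E$ is a band. Yang, Dolinka and Gould obtained the same conclusion when $E$ is finite. We prove it for \emph{every} biordered set.

We then determine how far $\ig(E)$ is from being abundant. If $E$ comes from a semigroup with no bicyclic subsemigroup, then the cancellation law that defines abundance always holds up to Green's relation $\mathcal R$; for general $E$ this can fail. For arbitrary $E$ we give a necessary and sufficient condition for abundance. For a normal band this becomes a simple condition on the kernels of the structure morphisms. No such description exists for all bands: deciding whether $\ig(B)$ is abundant, for a finite band $B$, is a $\Pi^0_2$-complete problem.
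\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $T$ be a semigroup and let $E=E(T)$ be its set of idempotents. A pair $(e,f)$ of idempotents is \emph{basic} if one of $ef,fe$ lies in $\{e,f\}$, and in that case both products are idempotent. Retaining only the products of basic pairs turns $E$ into a partial algebra, the \emph{biordered set} of $T$. Nambooripad \cite{Nam} gave axioms for biordered sets, and Easdown \cite{Eas} proved that every model of these axioms comes from a semigroup. The \emph{free idempotent generated semigroup} over $E$ is
\[
\ig(E)=\langle\, \ol{E} : \ol{e}\,\ol{f}=\ol{ef}\ \text{ for all basic pairs }(e,f)\,\rangle ,
\]
where $\ol E=\{\ol e:e\in E\}$. Its idempotents are precisely the elements of $\ol E$, and the natural morphism $\ig(E)\to T$ restricts to an isomorphism of biordered sets \cite{Eas}.

The maximal subgroups of $\ig(E)$ are subject to no restriction at all. Gray and Ru\v{s}kuc \cite{GR} showed that all groups occur, and Dolinka and Ru\v{s}kuc \cite{DR} showed that bands suffice for this. Moreover, $\ig(E)$ fails to be regular already for a three element semilattice \cite{BMM}. One therefore asks which of the standard weakenings of regularity it does satisfy. The two considered here are \emph{abundance} and \emph{weak abundance with the congruence condition}, the first of which implies the second.

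Gould and Yang \cite[Theorem 5.13]{GY} proved that $\ig(B)$ is weakly abundant with the congruence condition for every band $B$. They also found sufficient conditions for abundance, covering in particular the normal bands that they call $Y$-basic or pliant, and a ten element normal band for which abundance fails. The published version \cite{YG} of their work treats, in addition, biordered sets with trivial products. Later Yang, Dolinka and Gould \cite{YDG}, as an application of their analysis of the word problem, established weak abundance and the congruence condition for all finite biordered sets.

Our first result, Theorem \ref{thm:main}, removes all hypotheses: for \emph{every} biordered set $E$, the semigroup $\ig(E)$ is weakly abundant with the congruence condition. The proof attaches to each $a\in\ig(E)$ an explicit idempotent left identity $a^+$. Abundance then amounts to the implication
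\[
xa=ya\ \Longrightarrow\ xa^+=ya^+
\]
together with its dual, and our remaining results concern this implication. We show in Theorem \ref{thm:uptoR} that $xa=ya$ always implies $xa^+\ar ya^+$, provided $E$ comes from a semigroup with no bicyclic subsemigroup. This strengthens the conclusions of \cite{GY} and \cite{YDG} for bands and finite biordered sets themselves. Theorem \ref{thm:criterion} characterises the biordered sets for which $\ig(E)$ is abundant, and Theorem \ref{thm:normal} gives an explicit classification in the case of normal bands. For finite bands in general, Theorem \ref{thm:complexity} shows that abundance is undecidable, and locates it exactly in the arithmetical hierarchy.

The paper is arranged as follows. Section \ref{sec:pre} collects the background. In Section \ref{sec:reduced} we show that each element of $\ig(E)$ has a reduced factorisation into regular elements, unique up to sliding idempotents between neighbouring factors. This tool is modelled on the almost normal forms of \cite{GY} and, more closely, on the minimal r-factorisations of \cite{YDG}, where the corresponding uniqueness statement is proved for finite $E$. We use a confluence argument, which needs no finiteness. Weak abundance is deduced in Section \ref{sec:weak}, which ends with a five element biordered set that comes from no abundant semigroup. Section \ref{sec:abundant} contains the general results on abundance. We apply them to normal bands in Section \ref{sec:normal} and to finite bands in Section \ref{sec:finite}.

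\section{Preliminaries: generalised Green's relations and confluence}\label{sec:pre}

We refer to \cite{How} for Green's relations and the structure of bands. We constantly use the facts that $\ar$ is a left congruence, that $\el$ is a right congruence, and that an element $\dee$-related to a regular element is regular.

For elements $a,b$ of a semigroup $S$, put
\begin{align*}
a\ars b&\iff(\forall x,y\in S^1)\ (xa=ya\Leftrightarrow xb=yb),\\
a\art b&\iff(\forall e\in E(S))\ (ea=a\Leftrightarrow eb=b),
\end{align*}
and define $\els$ and $\elt$ dually. Then ${\ar}\subseteq{\ars}\subseteq{\art}$, the three relations agree on idempotents, and $\ars$ is a left congruence. We call $S$ \emph{left abundant} if every $\ars$-class contains an idempotent, and \emph{abundant} \cite{Fou} if the same is also true of $\els$. It is \emph{weakly abundant} if all classes of $\art$ and $\elt$ contain idempotents. The \emph{congruence condition} asks that $\art$ be a left congruence and $\elt$ a right congruence.

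The first lemma follows directly from the definitions; compare \cite[Lemmas 2.4 and 2.5]{GY}.

\begin{lem}\label{lem:star}
Let $a\in S$ and $e\in E(S)$ with $a\art e$. Then $a$ is $\ars$-related to some idempotent if and only if $a\ars e$, and this happens if and only if $x\mapsto xa$ is injective on $Se$.
\end{lem}

\begin{lem}\label{lem:green}
The following statements, and their duals, hold in any semigroup $S$.
\begin{enumerate}
\item[(i)] If $r\el r'$ and $s\ar s'$, then $rs\ar r$ if and only if $r's'\ar r'$, and $rs\el s$ if and only if $r's'\el s'$.
\item[(ii)] If $qrs\el s$, then $rs\el s$.
\item[(iii)] If $r\el s$, $ru\ar r$ and $ru=su$, then $r=s$.
\item[(iv)] Let $s$ be regular and $e$ idempotent. Then $es\el s$ if and only if there is an idempotent $g\ar s$ with $ge=g$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Write $r'=ur$ with $u\in S^1$. If $rs\ar r$, then $r's'\ar r's=urs\ar ur=r'$. The rest follows by symmetry and duality.

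(ii) We have $S^1qrs\subseteq S^1rs\subseteq S^1s$.

(iii) Choose $v\in S^1$ with $ruv=r$. As $s\in S^1r$, we get $s=suv=ruv=r$.

(iv) By (i) we may assume that $s$ is idempotent. If $g$ exists, then $ges=gs=s$, so $es\el s$. Conversely, if $s=ues$ with $u\in S^1$, put $g=sue$. Then $gs=s$, $sg=g=ge$ and $g^2=gsue=g$.
\end{proof}

A relation $\longrightarrow$ on a set is \emph{noetherian} if it admits no infinite forward path. It is \emph{locally confluent} if, whenever $w\longrightarrow x$ and $w\longrightarrow y$, there are paths, possibly empty, from $x$ and $y$ to a common element. We shall need Newman's Lemma.

\begin{lem}[{see \cite{BO}}]\label{lem:newman}
If $\longrightarrow$ is noetherian and locally confluent, then each class of the equivalence that it generates contains exactly one element from which no arrow leaves.
\end{lem}

\section{Reduced factorisations}\label{sec:reduced}

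In Sections \ref{sec:reduced}--\ref{sec:abundant}, $E$ is an arbitrary biordered set and $S=\ig(E)$. In these sections we identify $e$ with $\ol e$, and products are formed in $S$ unless we say otherwise.

A pair $(r,s)$ of regular elements of $S$ is \emph{contractible} if $rs\ar r$ or $rs\el s$; the product $rs$ is then regular. By Lemma \ref{lem:green}(i), contractibility depends only on the $\el$-class of $r$ and the $\ar$-class of $s$. A basic pair $(e,f)$ is contractible, since it satisfies $efe=e$ or $fef=f$.

\begin{definition}
A \emph{factorisation} of $a\in S$ is a non-empty sequence $\mathbf r=(r_1,\dots,r_n)$ of regular elements with product $a$. A \emph{contraction} replaces a contractible pair of adjacent entries by their product, and $\mathbf r$ is \emph{reduced} if it admits no contraction. A \emph{slide} is a replacement of adjacent entries, in either direction, of the form
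\[
(\dots,rg,s,\dots)\longleftrightarrow(\dots,r,gs,\dots),\qquad\text{where } g\in E,\quad rg\ar r,\quad gs\el s .
\]
We write $\mathbf r\approx\mathbf s$ if $\mathbf s$ is obtained from $\mathbf r$ by finitely many slides, possibly none.
\end{definition}

\begin{lem}\label{lem:slide}
Suppose that $(r_1,\dots,r_n)\approx(s_1,\dots,s_n)$.
\begin{enumerate}
\item[(i)] We have $r_1\ar s_1$ and $r_n\el s_n$.
\item[(ii)] If $(r_i,r_{i+1})$ is contractible, then so is $(s_i,s_{i+1})$, and the results of the two contractions are $\approx$-related.
\end{enumerate}
\end{lem}

\begin{proof}
It is enough to treat one slide, between $(rg,s)$ and $(r,gs)$ in positions $j,j+1$. Part (i) is clear, and so is (ii) when $|i-j|\geq2$. If $i=j$, then both pairs have product $rgs$; since $rg\ar r$ and $gs\el s$, one is contractible exactly when the other is.

Let $i=j-1$, and let $q$ be the $i$th entry. As $rg\ar r$, the pair $(q,rg)$ is contractible exactly when $(q,r)$ is. The contractions produce $(qrg,s)$ and $(qr,gs)$, which differ by a slide because $qrg\ar qr$. The case $i=j+1$ is dual.
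\end{proof}

\begin{pro}\label{pro:unique}
Every element of $S$ has a reduced factorisation, and any two of its reduced factorisations are $\approx$-related.
\end{pro}

\begin{proof}
For existence, write the element as a product of idempotents and contract for as long as possible.

Let $F$ be the free semigroup on the set of regular elements of $S$, and let $\equiv$ be the equivalence on $F$ generated by contractions and slides. It is a congruence. Since basic pairs are contractible, there is a morphism $\iota:S\to F/{\equiv}$ taking each $e\in E$ to the class of $(e)$. A regular element $r$ can be written as a product $e_1\cdots e_n$ of idempotents with $e_1\ar r$, by prefixing a suitable idempotent to any expression for $r$. Then $e_1\cdots e_i\ar r$ for all $i$, so that $(e_1,\dots,e_n)$ contracts, from the left, to $(r)$. Hence $r\iota$ is the class of $(r)$. It follows that every factorisation of $a\in S$ belongs to the class $a\iota$.

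On the set of $\approx$-classes, draw an arrow from the class of $\mathbf r$ to the class of each sequence obtained from $\mathbf r$ by one contraction. This relation is noetherian. By Lemma \ref{lem:slide}(ii), the classes from which no arrow leaves are those consisting of reduced sequences. In view of the previous paragraph and Lemma \ref{lem:newman}, it remains to prove local confluence.

By Lemma \ref{lem:slide}(ii), two arrows leaving one class can be realised by contractions of one sequence. Contractions of disjoint pairs commute. So consider adjacent entries $r,s,t$ with both $(r,s)$ and $(s,t)$ contractible. If $rs\el s$, then $(rs,t)$ is contractible because $(s,t)$ is, and $(r,st)$ is contractible because $rst\el st$. Both contract to $(rst)$. The case $st\ar s$ is dual. In the remaining case $rs\ar r$ and $st\el t$. Write $s=g_1\cdots g_k$ with $g_i\in E$. Then $rg_1\cdots g_i\ar r$ and $g_i\cdots g_kt\el t$ for all $i$, and sliding $g_k,\dots,g_1$ in turn gives $(rs,t)\approx(r,st)$.
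\end{proof}

In particular, a product $rs$ of two regular elements is regular if and only if $(r,s)$ is contractible; compare the regularity criterion of Dolinka, Gray and Ru\v{s}kuc \cite{DGR}. For $e,f\in E$, Lemma \ref{lem:green}(iv) and its dual show that regularity of $ef$ can be read off from $E$.

\begin{lem}\label{lem:product}
Let $(a_1,\dots,a_k)$ be reduced and let $(r,a_1)$ be contractible. Then there is $p$ with $1\leq p\leq k$ such that $ra_1\cdots a_p\ar ra_1$ and
$(ra_1\cdots a_p,\,a_{p+1},\dots,a_k)$ is reduced.
\end{lem}

\begin{proof}
Take the largest $p$ with $ra_1\cdots a_p\ar ra_1$; this product is regular. If $p<k$, then $ra_1\cdots a_{p+1}$ is not $\ar$-related to $ra_1\cdots a_p$, by the choice of $p$. Nor is it $\el$-related to $a_{p+1}$, for then Lemma \ref{lem:green}(ii) would make $(a_p,a_{p+1})$ contractible.
\end{proof}

\section{Free idempotent generated semigroups over arbitrary biordered sets}\label{sec:weak}

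For $a\in S$ with reduced factorisation $(a_1,\dots,a_k)$, let $a^+$ denote any idempotent $\ar$-related to $a_1$. By Proposition \ref{pro:unique} and Lemma \ref{lem:slide}(i), the $\ar$-class of $a^+$ depends only on $a$. Clearly $a^+a=a$, and for $e\in E$ we may take $e^+=e$. The next lemma computes $a^+$ from any word representing $a$, one letter at a time.

\begin{lem}\label{lem:plus}
Let $e\in E$ and $a\in S$. If there is $g\in E$ with $g\ar a^+$ and $ge=g$, then $(ea)^+\ar eg$. Otherwise $(ea)^+\ar e$.
\end{lem}

\begin{proof}
Let $(a_1,\dots,a_k)$ be a reduced factorisation of $a$. If $g$ exists, then $ea_1\el a_1$ by Lemma \ref{lem:green}(iv), and Lemma \ref{lem:product} gives $(ea)^+\ar ea_1\ar eg$. Suppose that there is no such $g$, so that $ea_1$ is not $\el$-related to $a_1$. If $ea_1\ar e$, then Lemma \ref{lem:product} gives $(ea)^+\ar e$. If not, then $(e,a_1,\dots,a_k)$ is reduced, with the same conclusion.
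\end{proof}

\begin{them}\label{thm:main}
For every biordered set $E$, the semigroup $\ig(E)$ is weakly abundant and satisfies the congruence condition. If $(a_1,\dots,a_k)$ is a reduced factorisation of $a$, then $a_1\art a\elt a_k$.
\end{them}

\begin{proof}
Let $e\in E$. If $ea^+=a^+$, then $ea=a$. Conversely, Lemma \ref{lem:plus} shows that $(ea)^+\in eS$, so that $ea=a$ implies $ea^+=a^+$. Hence $a\art a^+\ar a_1$.

It follows that $a\art b$ if and only if $a^+\ar b^+$. By Lemma \ref{lem:plus}, the $\ar$-class of $(ea)^+$ is determined by $e$ and the $\ar$-class of $a^+$. Thus $a\art b$ implies $ea\art eb$. As $E$ generates $S$, the relation $\art$ is a left congruence. The statements about $\elt$ are dual.
\end{proof}

This sharpens Easdown's theorem \cite{Eas}.

\begin{coro}\label{cor:easdown}
Every biordered set is the biordered set of a weakly abundant semigroup with the congruence condition.
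\end{coro}

Abundance cannot be achieved in Corollary \ref{cor:easdown}, whichever semigroup is used.

\begin{ex}
Let $F=\langle a,b: a^2=a,\ b^2=b\rangle$ and let $Z=\{x,y,z\}$ be a right zero semigroup. Let $F$ act trivially on the left of $Z$. On the right, let $a$ act trivially, and put $xb=yb=y$ and $zb=z$. These actions make $F\cup Z$ a semigroup. Its biordered set is $E=\{a,b,x,y,z\}$, in which all pairs other than $(a,b)$ and $(b,a)$ are basic.

Suppose that $T$ is an abundant semigroup with biordered set $E$, and let $ab\ars p\in E$ in $T$. From $a(ab)=ab$ we get $ap=p$, so $p\neq b$. From $xab=y=yab\neq z=zab$ we get $xp=yp\neq zp$. This fails both for $p=a$ and for $p\in Z$. Hence no such $T$ exists.
\end{ex}

\section{Abundant free idempotent generated semigroups}\label{sec:abundant}

We now analyse the equation $xa=ya$ in $S$, with the aim of replacing $x$ and $y$ by regular elements.

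\begin{lem}\label{lem:split}
Let $(r_1,\dots,r_n)\approx(s_1,\dots,s_n)$ and $1\leq m\leq n$. Then there is $u\in S^1$ such that
\[
us_m\ar r_m,\qquad us_m\cdots s_n=r_m\cdots r_n,\qquad r_1\cdots r_{m-1}us_m=s_1\cdots s_m .
\]
\end{lem}

\begin{proof}
Consider first a single slide. Unless it occurs in positions $m-1,m$, take $u=1$. If $(r_{m-1},r_m)=(r,gs)$ and $(s_{m-1},s_m)=(rg,s)$, take $u=g$. If $(r_{m-1},r_m)=(rg,s)$ and $(s_{m-1},s_m)=(r,gs)$, take any $u$ with $ugs=s$.

Now suppose that $u$ serves for $\mathbf r,\mathbf s$ and that $v$ serves for $\mathbf s,\mathbf t$. Then $uvt_m\ar us_m\ar r_m$ and $uvt_m\cdots t_n=r_m\cdots r_n$. Since $vt_m\in s_mS^1$, we also have
\[
r_1\cdots r_{m-1}uvt_m=s_1\cdots s_{m-1}vt_m=t_1\cdots t_m .
\]
So $uv$ serves for $\mathbf r,\mathbf t$, and the lemma follows by induction.
\end{proof}

\begin{pro}\label{pro:equation}
Let $a\in S$ and $x,y\in Sa^+$, and suppose that $xa=ya$. Then there are regular elements $r,s\in Sa^+$ with $r\ar s$ and $ra=sa$, for which one of the following holds:
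\begin{enumerate}
\item[(a)] $x=zr$ and $y=zs$ for some $z\in S^1$;
\item[(b)] $S^1r$ is properly contained in $S^1s$.
\end{enumerate}
\end{pro}

\begin{proof}
Take reduced factorisations $(a_1,\dots,a_k)$, $(x_1,\dots,x_m)$ and $(y_1,\dots,y_n)$ of $a$, $x$ and $y$. By symmetry we may assume that $m\leq n$. Theorem \ref{thm:main} gives $x\elt x_m$, so that $x_ma^+=x_m$ and hence $x_ma_1\ar x_m$. The same holds for $y_n$. By Lemma \ref{lem:product}, the element $xa=ya$ has reduced factorisations
\begin{align*}
\mathbf r&=(x_1,\dots,x_{m-1},\ x_ma_1\cdots a_p,\ a_{p+1},\dots,a_k),\\
\mathbf s&=(y_1,\dots,y_{n-1},\ y_na_1\cdots a_q,\ a_{q+1},\dots,a_k),
\end{align*}
where $p,q\geq1$, $x_ma_1\cdots a_p\ar x_m$ and $y_na_1\cdots a_q\ar y_n$. By Proposition \ref{pro:unique} we have $\mathbf r\approx\mathbf s$, and in particular $m-p=n-q$. Let $u$ be given by Lemma \ref{lem:split} at position $n$, and put $s=uy_n$. Then $s\in Sa^+$ and $s\ar sa_1\cdots a_q$.

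Suppose that $m=n$, so that $p=q$. Put $r=x_m$ and $z=x_1\cdots x_{m-1}$, so that $x=zr$. The three properties of $u$ give
\[
s\ar r,\qquad sa=ra,\qquad zsa_1\cdots a_q=ya_1\cdots a_q .
\]
Multiplying the last equation on the right by an element $v\in S^1$ with $y_na_1\cdots a_qv=y_n$, we obtain $zs=y$. Thus (a) holds.

Suppose that $m<n$. Then $q\geq2$, and the $n$th entry of $\mathbf r$ is $a_q$. The first two properties of $u$ give $s\ar a_q$ and $sa=a_q\cdots a_k$. Put $w=sa_1\cdots a_{q-1}$ and $r=ws\in Sa^+$. Then
\[
r\ar wa_q\ar s\qquad\text{and}\qquad ra=wa_q\cdots a_k=sa .
\]
If $ws\el s$, then $wa_q\el a_q$ by Lemma \ref{lem:green}(i), whence $a_{q-1}a_q\el a_q$ by Lemma \ref{lem:green}(ii). This is impossible in a reduced factorisation, so (b) holds.
\end{proof}

In case (b) we have $r\neq s$, and in case (a) we have $r\neq s$ unless $x=y$. Lemma \ref{lem:star} therefore yields the following.

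\begin{coro}\label{cor:element}
An element $a\in S$ is $\ars$-related to an idempotent if and only if $ra=sa$ implies $r=s$ for all $\ar$-related regular elements $r,s\in Sa^+$.
\end{coro}

The hypothesis of the next theorem is satisfied by all bands and all finite biordered sets, and also by the biordered sets of all periodic semigroups. Part (i) implies that $a\art a^+$, as one sees by taking $x$ idempotent and $y=1$.

\begin{them}\label{thm:uptoR}
Let $E$ be the biordered set of a semigroup $T$ with no bicyclic subsemigroup, and let $a,b\in S=\ig(E)$. Then the following statements and their duals hold.
\begin{enumerate}
\item[(i)] For all $x,y\in S^1$, if $xa=ya$ then $xa^+\ar ya^+$.
\item[(ii)] We have $a\ars b$ if and only if $ra=sa\Leftrightarrow rb=sb$ for all regular $r,s\in S^1$.
\end{enumerate}
\end{them}

\begin{proof}
We first exclude case (b) of Proposition \ref{pro:equation}. In that case choose idempotents $g\el r$ and $f\el s$. Then $gf=g$, and $h=fg$ is an idempotent with $h\el g$. Hence $hf=fh=h\neq f$ and $h\dee f$. The same relations hold in $T$. So there are mutually inverse $c,c'\in T$ with $cc'=f$ and $c'c=h$. They lie in $fTf$ and generate a bicyclic semigroup \cite[Lemma 1.31]{CP}, a contradiction.

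Now let $xa=ya$ with $x,y\in S^1$. Applying Proposition \ref{pro:equation} to $xa^+$ and $ya^+$, we find $z\in S^1$ and regular elements $r\ar s$ with $xa^+=zr$, $ya^+=zs$ and $ra=sa$. This proves (i). If the condition in (ii) holds, then $a^+b=b$ and $rb=sb$, so that $xb=zrb=zsb=yb$. By symmetry $a\ars b$. The converse is trivial.
\end{proof}

We return to arbitrary $E$. Following \cite{Nam}, for $e,f\in E$ we put
\[
M(e,f)=\{g\in E: ge=g=fg\}.
\]
For $g\in M(e,f)$ the product $gf$ is basic, so condition (A1) below is a statement about $E$ alone. Condition (A2) involves only the action of the generators on one regular $\ar$-class and one regular $\el$-class at a time.

\begin{them}\label{thm:criterion}
For any biordered set $E$, the following are equivalent.
\begin{enumerate}
\item[(i)] The semigroup $S=\ig(E)$ is left abundant.
\item[(ii)] Whenever $e,f\in E$ and $ef$ is not regular, $rf=sf$ implies $r=s$ for all $\ar$-related regular elements $r,s\in Se$.
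\item[(iii)] Whenever $e,f\in E$ and $ef$ is not regular, we have:
\begin{enumerate}
\item[(A1)] if $g,h\in M(e,f)$ and $gf\el hf$, then $g\el h$;
\item[(A2)] if $r,s\in Se$ are regular, $(r,f)$ is reduced and $(r,f)\approx(s,f)$, then $r=s$.
\end{enumerate}
\end{enumerate}
Thus $\ig(E)$ is abundant if and only if these conditions and their duals hold.
\end{them}

\begin{proof}
If $ef$ is not regular, then $(e,f)$ is reduced, and we take $(ef)^+=e$. Note also that $x(ef)=xf$ for $x\in Se$.

(i)$\Rightarrow$(iii). By Lemma \ref{lem:star}, the map $x\mapsto xf$ is injective on $Se$. This gives (A2). With $g,h$ as in (A1) we have $gf=(gf)(hf)=(gh)f$, so that $g=gh$. Similarly $h=hg$.

(iii)$\Rightarrow$(ii). Let $r,s\in Se$ be regular with $rf=sf$. If this product is not regular, then $(r,f)$ and $(s,f)$ are reduced, and $r=s$ by Proposition \ref{pro:unique} and (A2). If it is regular, then both pairs are contractible. We cannot have $rf\el f$, for $rf=ref$, and Lemma \ref{lem:green}(ii) would give $ef\el f$. Hence $rf\ar r$ and $sf\ar s$. By the dual of Lemma \ref{lem:green}(iv), there are idempotents $g\el r$ and $h\el s$ with $fg=g$ and $fh=h$. They lie in $M(e,f)$, and $gf\el rf=sf\el hf$. Now (A1) gives $r\el s$, and Lemma \ref{lem:green}(iii) gives $r=s$.

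(ii)$\Rightarrow$(i). Every product of two idempotents is $\ars$-related to an idempotent: this is clear if the product is regular, and follows from Corollary \ref{cor:element} if it is not. If $a\ars f\in E$ and $e\in E$, then $ea\ars ef$. Induction on the length of a product of idempotents completes the proof.
\end{proof}

We close the section by showing that the hypothesis of Theorem \ref{thm:uptoR} cannot be omitted.

\begin{ex}
Let $X,Y,Z$ be disjoint countably infinite sets, and let $P$ be the monoid of partial maps on their union, composed from left to right. Let $T=P\times\{0,1\}$, the second factor being multiplicative, and let $E=E(T)$. For an idempotent $h\in P$ write $h'=(h,0)$, and put $v=(\emptyset,1)$.

We claim that $h'k'v=h'v$ in $\ig(E)$ whenever the idempotents $h,k\in P$ are $\el$- or $\ar$-related. If $h\el k$, then $h'k'=h'$. If $h\ar k$, then basic products give
\[
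h'v=h'(k,1)v=k'v=h'k'v.
\]

Let $e,f,g$ be the identity maps on $X\cup Y$, $X\cup Z$ and $X$, respectively. For a bijection $\theta:U\to V$ between disjoint subsets we have a chain of idempotents
\[
1_U\el(1_U\cup\theta^{-1})\ar(\theta\cup1_V)\el 1_V .
\]
Passing from $X\cup Y$ to $Z$ and then to $X$, we obtain idempotents $e=h_0,h_1,\dots,h_6=g$, with consecutive terms $\el$- or $\ar$-related. Put $u=h_0'\cdots h_6'\in\ig(E)$. The claim gives $uv=e'v$, and clearly $ue'=uf'=u$. By Lemma \ref{lem:green}(i) and induction, $e'\ar h_0'\cdots h_i'\el h_i'$ for all $i$, so $u\ar e'$.

Mapping to $T$ shows that neither $(f',e')$ nor $(e',v)$ is contractible. Hence for $a=f'e'v$ we may take $a^+=f'$, and $y=f'u$ is not regular. Now
\[
ya=f'uf'e'v=f'uv=f'e'v=a,
\]
whereas $ya^+=y$ is not $\ar$-related to $a^+$.
\end{ex}

\section{Free idempotent generated semigroups over normal bands}\label{sec:normal}

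From now on we restore the bars, so that a product of unbarred idempotents is formed in the band. Let $B$ be a semilattice $Y$ of rectangular bands $B_\alpha$, and let $D_\alpha$ be the subsemigroup of $S=\ig(B)$ generated by $\ol{B_\alpha}$.

\begin{lem}\label{lem:band}
Let $\alpha,\delta\in Y$ and $x\in B_\delta$.
\begin{enumerate}
\item[(i)] If $\delta\geq\alpha$ and $y\in B_\alpha$, then $\ol y\,\ol x=\ol y\;\ol{xyx}$ and $\ol x\,\ol y=\ol{xyx}\;\ol y$.
\item[(ii)] If $r,s\in D_\alpha$, then $r\ar rs\el s$.
\item[(iii)] The regular $\dee$-classes of $S$ are the sets $D_\beta$, for $\beta\in Y$.
\item[(iv)] For $r\in D_\alpha$, each of $r\ol x\ar r$ and $\ol xr\el r$ is equivalent to $\delta\geq\alpha$. Hence $r\ol x$ is regular if and only if $\alpha$ and $\delta$ are comparable.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (i) and (ii) are contained in \cite[Lemmas 5.7 and 4.2]{GY}. By (ii), $D_\beta$ lies in a single $\dee$-class. Any $r$ in that class can be written as $\ol y\,\ol{x_1}\cdots\ol{x_n}$ with $\ol y\ar r$. Mapping to $B$ shows that $y\in B_\beta$ and that each $x_i$ lies in a component $B_\gamma$ with $\gamma\geq\beta$. So $r\in D_\beta$ by (i), which proves (iii). In (iv), the necessity of $\delta\geq\alpha$ is seen by mapping to $B$, and its sufficiency follows from (i) and (ii).
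\end{proof}

Now let $B=\mathcal B(Y;B_\alpha,\phi_{\alpha,\beta})$ be normal, that is, a strong semilattice of rectangular bands with structure morphisms $\phi_{\alpha,\beta}:B_\alpha\to B_\beta$ for $\alpha\geq\beta$. For $g\in B_\delta$ and $\delta\geq\alpha$ we abbreviate $g\phi_{\delta,\alpha}$ to $g_\alpha$. Lemma \ref{lem:band}(i) becomes
\begin{equation}\label{eq:normal}
r\,\ol g=r\,\ol{g_\alpha}\quad\text{and}\quad\ol g\,r=\ol{g_\alpha}\,r\qquad(r\in D_\alpha).
\end{equation}
We need two further facts from \cite{GY}.

\begin{lem}[{\cite[Corollary 8.3 and Lemma 4.1]{GY}}]\label{lem:embed}
For a normal band $B$, the natural map $\ig(B_\alpha)\to D_\alpha$ is an isomorphism. If $x,y\in B_\alpha$ are neither $\ar$- nor $\el$-related, then $\ol x\,\ol y\notin\ol{B_\alpha}$.
\end{lem}

\begin{them}\label{thm:normal}
Let $B=\mathcal B(Y;B_\alpha,\phi_{\alpha,\beta})$ be a normal band. Then $\ig(B)$ is abundant if and only if
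\[
\ker\phi_{\delta,\beta}\subseteq\ker\phi_{\delta,\alpha}
\]
whenever $\alpha$ and $\beta$ are incomparable, $\delta\geq\alpha,\beta$, and $B_\alpha$ is neither a left zero nor a right zero band.
\end{them}

\begin{proof}
Suppose that the inclusion fails for some such $\alpha,\beta,\delta$. Take $g,h\in B_\delta$ with $g_\beta=h_\beta=f$, say, and $g_\alpha\neq h_\alpha$. We have $g\ar gh\el h$ and $(gh)_\beta=f$, while $(gh)_\alpha$ differs from at least one of $g_\alpha,h_\alpha$. Replacing $g$ or $h$ by $gh$, and dualising if necessary, we may assume that $g\el h$.

Since $B_\alpha$ is not left zero, there is $x\neq g_\alpha$ with $x\ar g_\alpha$. Then $x$ is neither $\ar$- nor $\el$-related to $h_\alpha$. By Lemmas \ref{lem:band} and \ref{lem:embed},
\[
r=\ol x\,\ol{g_\alpha}=\ol{g_\alpha}\qquad\text{and}\qquad s=\ol x\,\ol{h_\alpha}
\]
are distinct $\ar$-related regular elements of $S\ol{g_\alpha}$. By \eqref{eq:normal},
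\[
r\ol f=\ol x\,\ol g\,\ol f=\ol x\,\ol f=\ol x\,\ol h\,\ol f=s\ol f .
\]
As $\ol{g_\alpha}\,\ol f$ is not regular, Theorem \ref{thm:criterion} shows that $S$ is not abundant.

Conversely, assume the condition on kernels. It is self-dual, so it suffices to verify Theorem \ref{thm:criterion}(ii). Let $e\in B_\gamma$ and $f\in B_\beta$ with $\gamma,\beta$ incomparable, and let $r,s\in S\ol e\cap D_\alpha$ satisfy $r\ar s$ and $r\ol f=s\ol f$. Then $\gamma\geq\alpha$ and $r=r\,\ol{e_\alpha}\el\ol{e_\alpha}$. The same holds for $s$, so $r\eh s$.

If $\alpha\leq\beta$, then $r=s$ by Lemmas \ref{lem:band}(iv) and \ref{lem:green}(iii). If $B_\alpha$ is left or right zero, then $D_\alpha$ consists of idempotents, and again $r=s$. Since $\beta\leq\alpha$ would give $\beta\leq\gamma$, we may now assume that $\alpha,\beta$ are incomparable and that $B_\alpha$ is neither left nor right zero.

By Proposition \ref{pro:unique}, a finite sequence of slides leads from $(r,\ol f)$ to $(s,\ol f)$, and we may assume that it is non-empty. All the pairs occurring lie in $D_\alpha\times D_\beta$. By Lemma \ref{lem:band}(iv), each idempotent that is slid lies in a component whose index is above both $\alpha$ and $\beta$. Let $\delta\geq\alpha,\beta$ be the meet of these finitely many indices. By hypothesis, $g_\beta\mapsto g_\alpha$, for $g\in B_\delta$, is a well defined morphism from a subband of $B_\beta$ to $B_\alpha$. A subband of a rectangular band $I\times J$ has the form $I'\times J'$, and morphisms of rectangular bands act coordinatewise. So our morphism extends to a morphism $\psi:B_\beta\to B_\alpha$. By Lemma \ref{lem:embed}, this induces a morphism $\ol\psi:D_\beta\to D_\alpha$.

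Every idempotent $g$ that is slid satisfies $g_\beta\psi=g_\alpha$. For $p\in D_\alpha$ and $q\in D_\beta$, equation \eqref{eq:normal} therefore gives
\[
(p\,\ol g)(q\ol\psi)=p\,\ol{g_\alpha}\,(q\ol\psi)=p\,\big((\ol{g_\beta}\,q)\ol\psi\big)=p\,\big((\ol g\,q)\ol\psi\big).
\]
Thus $(p,q)\mapsto p(q\ol\psi)$ is constant along our sequence of slides. Hence $r\,\ol{f\psi}=s\,\ol{f\psi}$, and $r=s$ by Lemmas \ref{lem:band}(ii) and \ref{lem:green}(iii).
\end{proof}

The two cases of \cite[Theorem 7.6]{GY} follow at once. In a $Y$-basic band every $B_\alpha$ is left or right zero, and in a pliant band $\phi_{\delta,\alpha}$ is constant whenever $\delta>\alpha$.

\begin{ex}
Let $Y=\{\delta,\alpha,\beta,\alpha\beta\}$, with $\alpha,\beta$ incomparable and $\delta$ on top. Let $B_\alpha$ be a $2\times2$ rectangular band, let $B_\delta$ be a two element left zero band with $\phi_{\delta,\alpha}$ injective, and let the other two components be trivial. This is an eight element normal band $B$ for which $\ig(B)$ is not abundant. There is no smaller one: a failure of the condition in Theorem \ref{thm:normal} requires four distinct components, with $|B_\alpha|\geq4$ and $|B_\delta|\geq2$.
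\end{ex}

\section{Finite bands and the undecidability of abundance}\label{sec:finite}

By Theorem \ref{thm:normal}, abundance of $\ig(B)$ is decidable for finite normal bands. We now show that for general finite bands it encodes the injectivity of a morphism of finitely presented groups. Our construction adapts the band of Dolinka and Ru\v{s}kuc \cite{DR}. The device of two incomparable $\dee$-classes under a common action was used for the word problem in \cite{DGR}.

Let $K=I\times J$ be a $\dee$-class of a band $B$. Every element $g$ lying in $K$ or in a $\dee$-class above it acts on $I$ and on $J$, by $g(i,j)=(gi,j)$ and $(i,j)g=(i,jg)$.

\begin{lem}[{\cite[Theorem 5]{GR}, \cite[Proposition 2]{DR}}]\label{lem:GR}
Let $e=(i_0,j_0)\in K$. The maximal subgroup of $\ig(B)$ at $\ol e$ is generated by the elements $f_{ij}=\ol e\;\ol{(i,j)}\;\ol e$. It has defining relations $f_{i_0j}=f_{ij_0}=1$, for all $i,j$, together with
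\[
f_{ij}^{-1}f_{im}=f_{kj}^{-1}f_{km}
\]
whenever some $g$ as above satisfies either
\begin{enumerate}
\item[(a)] $gi=i$, $gk=k$ and $jg=m$; or
\item[(b)] $gi=k$, $jg=j$ and $mg=m$.
\end{enumerate}
\end{lem}

An element $g$ acting as a constant map on both $I$ and $J$ contributes only trivial relations.

Let $G=\langle A:R\rangle$ and $H=\langle A':R'\rangle$ be finite group presentations with $A\subseteq A'$ and $R\subseteq R'\neq\emptyset$, and let $\nu:G\to H$ be the natural morphism. By inserting the symbol $1$ where needed, write each relator $w\in R'$ as
\[
w=a_{2n}^{-1}a_{2n-1}\cdots a_2^{-1}a_1\qquad(n\geq1),
\]
with every $a_k$ in $A'\cup\{1\}$, and in $A\cup\{1\}$ if $w\in R$. Form a graph by attaching to a vertex $i_0$ one cycle of length $2n$ for each such $w$, these cycles being otherwise disjoint. For the $k$th edge $l$ of the cycle of $w$, counted from $i_0$, put
\[
c'(l)=a_k,\qquad c(l)=\begin{cases}a_k&\text{if }w\in R,\\ 1&\text{otherwise.}\end{cases}
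\]
The graph is bipartite. Let its vertex set be $I=I_0\cup I_1$, with $i_0\in I_0$, and let $L$ be its edge set. Denote the ends of $l\in L$ by $l_0\in I_0$ and $l_1\in I_1$. Put
\[
J=A\cup\{1,\infty\},\qquad J'=A'\cup\{1,\infty,\infty'\}.
\]
Make $L$ a left zero band. It acts on the left of $I$ and on the right of $J'$ by
\[
l\,i=l_\varepsilon\ \ (i\in I_\varepsilon),\qquad j\,l=j\ \ (j\in A'\cup\{1\}),\qquad\infty\, l=c(l),\qquad\infty'\,l=c'(l).
\]
Let $K=I\times J$ and $K'=I\times J'$ be rectangular bands. The actions make $C'=L\cup K'$ a band, and $C=L\cup K$ is a subband. Adjoin a zero to $C'$, and in the direct square of the result take the subband
\[
B_\nu=\{(x,x):x\in C\}\ \cup\ K_1\ \cup\ K_2\ \cup\ \{(0,0)\},
\]
where $K_1=K\times\{0\}$ and $K_2=\{0\}\times K'$. This finite band has five $\dee$-classes, of which only $K_1$ and $K_2$ are incomparable. We write $0$ for $(0,0)$, and put $e=(i_0,1)\in K$, $e_1=(e,0)$ and $e_2=(0,e)$.

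\begin{lem}\label{lem:groups}
The maximal subgroup $G_1$ of $\ig(B_\nu)$ at $\ol{e_1}$ is isomorphic to $G$. The maximal subgroups $G_2$ of $\ig(B_\nu)$ at $\ol{e_2}$, and $G'$ of $\ig(C')$ at $\ol e$, are isomorphic to $H$. In each case a generator $a$ corresponds to $f_{ia}$, for any $i\in I_1$.
\end{lem}

\begin{proof}
We apply Lemma \ref{lem:GR}. In each case only the elements of $L$, or of its diagonal copy, give non-trivial relations.

Consider $G_1$. The relations of type (b) involve only columns in $A\cup\{1\}$. Since $f_{i1}=1$, they say precisely that $f_{ij}=f_{li,j}$ for all $i\in I$, $l\in L$ and $j\in A\cup\{1\}$. Equivalently, for such $j$ we have $f_{ij}=1$ when $i\in I_0$, while $f_{ij}$ takes a common value $t_j$ when $i\in I_1$. Here $t_1=1$. The non-trivial relations of type (a) then become
\[
f_{l_1,\infty}=t_{c(l)}\,f_{l_0,\infty}\qquad(l\in L).
\]
Starting from $f_{i_0,\infty}=1$, use the relations of all edges but the last in each cycle to eliminate the generators $f_{i,\infty}$. The last edge of the cycle of $w$ gives the relator $w$, written in the $t_a$, if $w\in R$, and a trivial relator otherwise. This is the presentation of $G$.

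For $G_2$ and $G'$ the same computation produces generators $t_a$ for $a\in A'$. The column $\infty$ gives the relators $R$, and the column $\infty'$ gives the relators $R'$.
\end{proof}

\begin{pro}\label{pro:injective}
The semigroup $\ig(B_\nu)$ is abundant if and only if $\nu:G\to H$ is injective.
\end{pro}

\begin{proof}
Let $S=\ig(B_\nu)$. Every defining relation of $S$ that involves $\ol0$ has this letter on both sides. So the subsemigroup $S'$ generated by the other letters is presented by the other relations. Let $\pi$ send each non-zero element of $B_\nu$ to its non-zero coordinate. This map preserves basic pairs and their products, and so induces a morphism $\ol\pi:S'\to\ig(C')$. By Lemma \ref{lem:groups}, $\ol\pi$ restricts to an isomorphism $G_2\to G'$, and its restriction $G_1\to G'$ is $\nu$.

Suppose that $\nu$ is injective. By Green's Lemma, $\ol\pi$ is then injective on each $\eh$-class in the $\dee$-classes of $\ol{e_1}$ and $\ol{e_2}$. We verify Theorem \ref{thm:criterion}(ii). If $\ol g\,\ol h$ is not regular, then one of $g,h$ lies in $K_1$ and the other in $K_2$. Let $r,s\in S\ol g$ be regular with $r\ar s$ and $r\ol h=s\ol h$. By Lemma \ref{lem:band}, either $r=s=\ol0$, or $r\el\ol g\el s$. In the second case $r\eh s$, and
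\[
(r\ol\pi)\,\ol{h\pi}=(s\ol\pi)\,\ol{h\pi},
\]
with all factors in the subsemigroup of $\ig(C')$ generated by $\ol{K'}$. Lemmas \ref{lem:band}(ii) and \ref{lem:green}(iii) give $r\ol\pi=s\ol\pi$, so $r=s$. The dual argument applies equally, and $S$ is abundant.

Suppose that $\nu$ is not injective, and choose $x\in G_1$ with $x\neq\ol{e_1}$ and $x\ol\pi=\ol e$. By Lemma \ref{lem:band}(iii), we can write $x=\ol{(k_1,0)}\cdots\ol{(k_n,0)}$ with all $k_i\in K$ and $k_1=k_n=e$. Put
\[
y=\ol{(k_1,k_1)}\cdots\ol{(k_n,k_n)},\qquad z=\ol{(0,k_1)}\cdots\ol{(0,k_n)} .
\]
Lemma \ref{lem:band}(i) gives $\ol{e_1}\,y=x$ and $y\,\ol{e_2}=z$. Moreover $z\in G_2$ and $z\ol\pi=x\ol\pi=\ol e$, so that $z=\ol{e_2}$. Hence
\[
x\,\ol{e_2}=\ol{e_1}\,y\,\ol{e_2}=\ol{e_1}\,\ol{e_2}.
\]
As $\ol{e_1}\,\ol{e_2}$ is not regular, Theorem \ref{thm:criterion}(ii) fails for $r=x$ and $s=\ol{e_1}$.
\end{proof}

Recall that a $\Pi^0_2$ set is one defined by a formula $\forall x\,\exists y\,\Phi$ with $\Phi$ decidable. It is \emph{$\Pi^0_2$-complete} if every $\Pi^0_2$ set is many-one reducible to it. We use two standard results. First, if $W_1,W_2,\dots$ is the usual list of recursively enumerable subsets of $\mathbb N=\{1,2,\dots\}$, then $\{n:W_n=\mathbb N\}$ is $\Pi^0_2$-complete \cite{Rog}. Second, Higman's Embedding Theorem is uniform: from a recursive presentation of a group one can compute a finite presentation of a group containing it, together with the embedding \cite[Theorem 2.2]{Chi}. These results are combined in a similar way in \cite{Chi}.

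\begin{them}\label{thm:complexity}
The problem of deciding, for a finite biordered set $E$, whether $\ig(E)$ is abundant is $\Pi^0_2$-complete. It remains so for finite bands with five $\dee$-classes. In particular, neither the finite bands $B$ for which $\ig(B)$ is abundant, nor those for which it is not, can be recursively enumerated.
\end{them}

\begin{proof}
By Theorem \ref{thm:main} and Lemma \ref{lem:star}, abundance means that $xa=ya$ implies $xa^+=ya^+$ for all words $a,x,y$, and dually. Equality of words in $\ig(E)$ is recursively enumerable, uniformly in $E$, and $a^+$ is computable by Lemma \ref{lem:plus}. So the problem lies in $\Pi^0_2$.

For $W\subseteq\mathbb N$, consider the group
\[
P(W)=\langle a,b:[a,b^{-i}ab^i]=1\ \ (i\in W)\rangle .
\]
If $m\in\mathbb N\setminus W$, then $[a,b^{-m}ab^m]\neq1$ in $P(W)$. To see this, let $a$ and $b$ act on $\mathbb Z$ as the transposition $(0\ m)$ and the shift $k\mapsto k+1$. For $i\in\mathbb N$, the transposition $b^{-i}ab^i=(i\ \ i+m)$ commutes with $a$ exactly when $i\neq m$.

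Fix an embedding of $P(\mathbb N)$ in a finitely presented group $Q$. Given $n$, compute an embedding of $P(W_n)$ in a finitely presented group $U_n$. Let $V_n$ be obtained from the free product $U_n*Q$ by identifying the two images of $a$, and the two images of $b$. Its presentation extends that of $U_n$; let $\nu_n:U_n\to V_n$ be the natural morphism. If $W_n=\mathbb N$, then $V_n$ is a free product with $P(\mathbb N)$ amalgamated, so $\nu_n$ is injective. If $m\in\mathbb N\setminus W_n$, then $[a,b^{-m}ab^m]$ gives a non-trivial element of its kernel.

The band $B_{\nu_n}$ is computable from $n$. By Proposition \ref{pro:injective}, $\ig(B_{\nu_n})$ is abundant if and only if $W_n=\mathbb N$, which proves completeness.
\end{proof}

\end{document}
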